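\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nklt}{\operatorname{nklt}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}
\title[Log canonical pairs of arbitrary complexity]{On the birational structure of log canonical pairs of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a projective log canonical pair of Shokurov complexity $c$ with $-(K_X+B)$ nef. We prove that $X$ is birational to a fibration over $Z\times\Pp^k$, where $Z$ is the base of its maximal rationally connected fibration, with rationally connected fibers of dimension at most $2(\lfloor c\rfloor-\dim Z)$. The bound does not depend on $\dim X$ and is optimal up to the factor $2$. The proof compares the rational quotients of a chain of quasi-Albanese maps and does not use the minimal model program.
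\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective toric variety and let $B$ be its invariant boundary. Then $(X,B)$ is a log canonical Calabi-Yau pair, and the number of components of $B$ is $\dim X+\operatorname{rank}\operatorname{Cl}(X)$. Shokurov \cite{Sho00} conjectured that no log canonical pair with $-(K_X+B)$ nef has more components, and that equality forces $X$ to be toric. This was proved by Brown, McKernan, Svaldi and Zong \cite{BMSZ18}. The defect in the inequality is called the complexity.

In this note, we describe the birational structure of pairs of arbitrary complexity.

We first fix the terminology. A \emph{decomposition} of a boundary $B$ is an expression $\sum_{i=1}^la_iS_i\le B$, where the $a_i$ are positive real numbers and the $S_i$ are nonzero effective Weil divisors. The $S_i$ may be reducible and may share components. The complexity of the decomposition is
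\[
\dim X+\rho-\sum_{i=1}^la_i,
\]
where $\rho$ is the rank of the subgroup spanned by the $S_i$ among Weil divisors modulo algebraic equivalence. As in \cite{BMSZ18}, the \emph{complexity} $c(X,B)$ is the infimum over all decompositions. It is at most the absolute complexity, which uses the prime decomposition of $B$ and the rank of the whole group.

\begin{thm}[\cite{BMSZ18}]\label{thm:BMSZ}
Let $(X,B)$ be a projective log canonical pair with $-(K_X+B)$ nef. Then $c(X,B)\ge0$. If $c(X,B)<1$, then $X$ is toric.
\end{thm}

Rationality can already fail when $c(X,B)=1$, see \cite{BMSZ18}. Our main theorem says that the complexity bounds the number of dimensions in which it fails.

\begin{thm}\label{thm:main}
Let $(X,B)$ be a projective log canonical pair with $-(K_X+B)$ nef, and set $c=c(X,B)$. Let $X\dto Z$ be the maximal rationally connected fibration. Then $\dim Z\le c$, and for some $k\geq 0$ there is a dominant rational map
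\[
X\dto Z\times\Pp^k
\]
over $Z$ whose general fiber is irreducible and rationally connected, of dimension at most
\[
2\big(\lfloor c\rfloor-\dim Z\big).
\]
\end{thm}

Thus $k\ge\dim X-2\lfloor c\rfloor$. If $c<\dim Z+1$, then $X$ is birational to $Z\times\Pp^k$. If $X$ is rationally connected of dimension $n$ and $c<2$, then $X$ is rational, or birational to a conic bundle over $\Pp^{n-1}$, or birational to a fibration in rational surfaces over $\Pp^{n-2}$.

The bound has to grow linearly. A smooth hypersurface of degree $n+1$ in $\Pp^{n+1}$, with a general hyperplane section as boundary, has complexity $n$. For $n\ge3$ it is birationally superrigid (see \cite{Kol19}), so the fiber in Theorem \ref{thm:main} is the whole variety.

Theorem \ref{thm:main} follows from a more precise statement. We call a fibration $Y\dto Y'$ \emph{split} if $Y$ is birational to $Y'\times\Pp^1$ over $Y'$.

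\begin{thm}\label{thm:tower}
In the setting of Theorem \ref{thm:main}, the map $X\dto Z$ is a composition of rationally connected fibrations such that the non-split ones have relative dimensions $d_1,\dots,d_t\ge1$ with
\[
\dim Z+\sum_{i=1}^t\max\{1,d_i-1\}\le c.
\]
\end{thm}

In particular, at most $c$ steps of the tower are non-split. We note two consequences.

\begin{cor}\label{cor:irr}
In the setting of Theorem \ref{thm:main}, there is a dominant generically finite map $X\dto Z\times\Pp^{\dim X-\dim Z}$ whose degree is bounded in terms of $\lfloor c\rfloor$ alone. In particular, if $X$ is rationally connected, then its degree of irrationality is bounded in terms of $\lfloor c\rfloor$.
\end{cor}

\begin{cor}\label{cor:other}
The conclusions of Theorems \ref{thm:main} and \ref{thm:tower} and of Corollary \ref{cor:irr} also hold in the following cases.
\begin{enumerate}
\item $(X,B)$ is a projective log canonical pair, $K_X+B$ has numerical Kodaira dimension zero, and $c=c(X,B)$.
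\item $X$ is a smooth subvariety of a projective space, of degree $d$ and sectional genus $g$, and $c=2+(2g-2)/d$.
\end{enumerate}
\end{cor}

For $\Qq$-boundaries, the existence of good minimal models \cite{Ope26,HJL26} shows that the hypothesis of (1) is equivalent to $\kappa(K_X+B)=0$. We do not use this.

Our starting point is the work of Zhu \cite{Zhu25}, where only the components of $\lfloor B\rfloor$ are counted. Zhu identifies the resulting complexity with $\dim X$ minus the dimension of the torus part of the quasi-Albanese variety of $X\setminus\nklt(X,B)$. For Calabi-Yau pairs, Zhu also shows that the quasi-Albanese morphism is a locally stable fibration. One might therefore try to prove Theorem \ref{thm:main} by replacing $B$ with a boundary that has many components of coefficient one. On $X$ itself, this cannot give better than a doubly exponential bound.

\begin{prop}\label{prop:example}
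For every integer $e\ge2$ there is a klt Fano variety $X$ with the following properties.
\begin{enumerate}
\item There is a log canonical pair $(X,B)$ with $K_X+B\sim_\Qq0$ and $c(X,B)\le e$.
\item For every log canonical pair $(X,D)$ with $-(K_X+D)$ nef, the fibers of the quasi-Albanese morphism of $X\setminus\nklt(X,D)$ have dimension at least $2^{2^{e-1}-1}$.
\end{enumerate}
\end{prop}

We use a chain of quasi-Albanese maps instead of a single one. We delete the $S_i$ from the boundary one at a time, in decreasing order of degree. At each stage we take the relative rational quotient of the quasi-Albanese map defined by the remaining divisors. Weak positivity bounds the log canonical degree of this quotient from below, and it also controls how the degree changes from one stage to the next. Summation by parts turns these inequalities between degrees into a count of split steps.

The closest earlier result is in \cite{Opt26}. For klt Fano varieties of bounded absolute complexity, that paper constructs a toric reduction of bounded relative dimension and deduces a bound for the degree of irrationality. So Corollary \ref{cor:irr} is known in that case. To our knowledge, the linear bound for rationally connected fibers is new even for Fano varieties. Theorem \ref{thm:main} also needs no Fano or klt assumption. For Calabi-Yau pairs of index one, Moraga \cite{Mor24} constructed towers of Mori fiber spaces containing at least $\dim X-c$ conic fibrations. Theorem \ref{thm:tower} allows arbitrary coefficients and bounds the number of conic fibrations without a section, which is what produces the factor $\Pp^k$. Finer results in complexity zero, one and two can be found in \cite{EF24,ELY25,MY24}. The use of weak positivity to study rational quotients of pairs with $-(K_X+B)$ nef goes back to Zhang \cite{Zha05}. We use it in the foliated form due to Campana and P\u aun \cite{CP19}, see also \cite{Dru17}.

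Our results are birational. We do not claim that the tower is crepant for $(X,B)$, and we do not know whether the factor $2$ can be lowered.

Section 2 establishes the degree inequalities for fibrations. The results stated above are proved in Section 3.

\section{Preparations}

All varieties are defined over $\Cc$, and boundaries may have real coefficients. Our terminology for singularities of pairs is that of \cite{KM98}.

A \emph{fibration} is a dominant rational map $f:X\dto Y$ of normal projective varieties such that $\Cc(Y)$ is algebraically closed in $\Cc(X)$. Its general fiber is taken on a resolution of $X$ on which $f$ is a morphism. The fibration is \emph{rationally connected} if this fiber is. A point counts as rationally connected and not uniruled. A prime divisor on $X$ is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise. We write $D=D^h+D^v$ for the corresponding decomposition of a divisor.

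On a normal projective variety $X$ of dimension $n$ we fix an ample divisor $A$ and put $\deg D=D\cdot A^{n-1}$ for Weil $\Rr$-divisors $D$. The push-forward of a pseudo-effective divisor from a resolution of $X$ has nonnegative degree. So does the pull-back of a pseudo-effective divisor under a dominant rational map from $X$ to a smooth projective variety.

\subsection{Rational quotients}

Let $\alpha:X\dto V$ be a rational map to a projective variety. The \emph{rational quotient} of $\alpha$ is the relative maximal rationally connected fibration $f:X\dto Y$ of its Stein factorization \cite[IV.5]{Kol96}. By \cite{GHS03}, it has the following properties.
\begin{itemize}
\item The fibration $f$ is rationally connected, and $\alpha$ factors through $f$.
\item On a model of $Y$ on which $Y\dto V$ is a morphism, no rational curve through a very general point is contracted to a point of $V$.
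\end{itemize}
If a second map $\alpha'$ factors through $\alpha$, then its rational quotient $f':X\dto Y'$ factors through $f$. Indeed, the image in $Y'$ of a very general fiber of $f$ is rationally connected and is contracted by $\alpha'$, so it is a point. The induced fibration $Y\dto Y'$ is rationally connected, because its general fibers are images of those of $f'$.

\begin{lem}\label{lem:unit}
Let $X\dto Z$ be a rationally connected fibration, and let $D$ be an algebraically trivial Weil divisor on $X$. Then there is $u\in\Cc(X)^*$ such that $\operatorname{div}(u)-D$ is vertical over $Z$.
\end{lem}
\begin{proof}
Let $\pi:W\to X$ be a resolution on which the fibration is a morphism. Taking strict transforms of the families that define the algebraic equivalence, we find an algebraically trivial divisor $D_W$ on $W$ with $\pi_*D_W=D$. The geometric generic fiber of $W\to Z$ is rationally connected, so its $\operatorname{Pic}^0$ is trivial. Hence $D_W$ is principal on the geometric generic fiber, and therefore on the generic fiber.
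\end{proof}

\subsection{Canonical divisors of fibrations and positivity}

For a fibration $f:X\dto Y$, let $T_f\subset T_X$ be the saturated subsheaf of vector fields that annihilate $\Cc(Y)$. Define a Weil divisor class $K_f$ by
\[
\det T_f=O_X(-K_f).
\]
It depends only on the subfield $\Cc(Y)$, and it is compatible with push-forward under birational morphisms onto $X$. If $Y$ is a point, then $K_f=K_X$. If $f$ is birational, then $K_f=0$.

We use two standard facts about a prime divisor $Q\subset X$. If $Q$ is horizontal, then $T_f$ is generically transverse to $Q$, by generic smoothness of $Q\dto Y$. If $Q$ is vertical, then every local section $\xi$ of $T_f$ is tangent to $Q$. To see the latter, write some element of $\Cc(Y)$ as $x^mv$, where $m>0$, $x$ is a local equation of $Q$ and $v$ is a unit along $Q$. Then $\xi(x)/x=-\xi(v)/mv$ is regular along $Q$.

The following theorem is a consequence of logarithmic weak positivity \cite{Cam04,Fuj17}. See \cite[Theorem 3.4]{CP19}, and also \cite[Section 2.4]{Zhu25}.

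\begin{thm}\label{thm:wp}
Let $g:W\to Y$ be a surjective morphism with connected fibers between smooth projective varieties. Assume that $g$ is smooth over the complement of an snc divisor $\Sigma\subset Y$. Let $\Delta$ be a horizontal $\Qq$-divisor on $W$ with coefficients in $[0,1]$ such that $\Delta+g^*\Sigma$ has snc support. Put
\[
R=\sum_Q(\mult_Qg^*\Sigma-1)\,Q,
\]
where $Q$ runs over the prime divisors that dominate a component of $\Sigma$. If $\kappa(K_F+\Delta|_F)\ge0$ for a very general fiber $F$, then $K_W-g^*K_Y+\Delta-R$ is pseudo-effective.
\end{thm}

We need it in the following well-known form.

\begin{lem}\label{lem:psef}
Let $(W,\Delta)$ be a projective log smooth lc pair and let $g:W\to Y$ be a fibration which is a morphism. If $K_F+\Delta|_F$ is pseudo-effective for a very general fiber $F$, then $K_g+\Delta^h$ is pseudo-effective.
\end{lem}
\begin{proof}
Round the coefficients of $\Delta$ slightly up to rational numbers, add a small multiple of a general very ample divisor, and discard the vertical part. Since the pseudo-effective cone is closed, we may thus assume that $\Delta$ is a horizontal $\Qq$-divisor and that $K_F+\Delta|_F$ is big.

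Flatten $g$ by a birational base change $Y'\to Y$ and resolve. We obtain $g':W'\to Y'$ and a birational morphism $\pi:W'\to W$ such that
\begin{itemize}
\item $\pi$ is an isomorphism over a dense open subset of $Y$,
\item $g'$ and $\pi_*^{-1}\Delta$ satisfy the assumptions of Theorem \ref{thm:wp}, and
\item every prime divisor whose image in $Y'$ has codimension at least two is $\pi$-exceptional.
\end{itemize}
Let $Q$ be a prime divisor that appears with multiplicity $m$ over a prime divisor of $Y'$ and dominates it. The pull-back of a local generator of $O_{Y'}(K_{Y'})$ vanishes along $Q$ to order exactly $m-1$. It does not vanish along horizontal divisors. Hence $K_{g'}$ equals $K_{W'}-g'^*K_{Y'}-R$ up to $\pi$-exceptional divisors. Apply Theorem \ref{thm:wp} and push forward by $\pi$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $(X,B)$ be a projective lc pair, and let $N$ be a nef $\Rr$-Cartier divisor such that $K_X+B+N$ is pseudo-effective. Then every fibration $f:X\dto Y$ satisfies
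\[
\deg(K_f-K_X)\ge\deg B^v-\deg(K_X+B+N).
\]
\end{lem}
\begin{proof}
Let $\pi:W\to X$ be a log resolution such that $g=f\circ\pi$ is a morphism, and put $\Delta=\pi_*^{-1}B+\Ex(\pi)$. Since $(X,B)$ is lc, the divisor $K_W+\Delta+\pi^*N$ is pseudo-effective. Let $A_W$ be ample on $W$ and let $\epsilon>0$. Choose an effective $\Gamma\sim_\Rr\pi^*N+\epsilon A_W$ such that $(W,\Delta+\Gamma)$ is log smooth and lc. Then $K_W+\Delta+\Gamma$ is pseudo-effective on a very general fiber of $g$. By Lemma \ref{lem:psef}, the divisor $K_g+\Delta^h+\Gamma$ is pseudo-effective. Pushing forward and letting $\epsilon\to0$ gives $\deg(K_f+B^h+N)\ge0$, which is the assertion.
\end{proof}

\subsection{Comparing two fibrations}

Let $f:X\dto Y$ be a fibration. We say that the model $Y$ is \emph{adapted} if it is smooth and every vertical prime divisor of $X$ is mapped onto a divisor of $Y$. Adapted models exist by flattening. A smooth projective model that dominates an adapted one is again adapted.

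\begin{lem}\label{lem:compare}
Let $f:X\dto Y$ be a fibration with $Y$ adapted. Let $g:Y\to Y'$ be a fibration which is a morphism, and let $F$ be its very general fiber. Let $E$ be a reduced $g$-horizontal snc divisor on $Y$ such that $K_F+E|_F$ is pseudo-effective. Then
\[
\deg K_f\le\deg(K_{g\circ f}+P),\qquad\text{where }P=(f^*E)_{\mathrm{red}}.
\]
\end{lem}
\begin{proof}
Each component of $P$ is mapped onto a component of $E$. So $P$ is vertical for $f$ and horizontal for $g\circ f$. Put
\[
\mathcal T=T_{g\circ f}\cap T_X(-\log P),\qquad \mathcal S=T_g\cap T_Y(-\log E).
\]
By generic transversality, we have
\[
\det\mathcal T=O_X(-K_{g\circ f}-P),\qquad \det\mathcal S=O_Y(-K_g-E).
\]
Since $P$ is $f$-vertical, we also have $T_f\subset\mathcal T$.

The sheaf $\mathcal S$ is saturated in $T_Y(-\log E)$, so it is a subbundle outside a subset of codimension at least two. As $Y$ is adapted, no divisor of $X$ is mapped into this subset. Hence there is a smooth open subset of $X$, with complement of codimension at least two, on which the logarithmic differential $T_X(-\log P)\to f^*T_Y(-\log E)$ induces an exact sequence
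\[
0\to T_f\to\mathcal T\to f^*\mathcal S.
\]
The last arrow is generically surjective. Taking determinants, we see that
\[
K_{g\circ f}+P-K_f-f^*(K_g+E)
\]
is linearly equivalent to an effective divisor. Finally, $K_g+E$ is pseudo-effective by Lemma \ref{lem:psef}.
\end{proof}

\begin{lem}\label{lem:pencil}
Let $F$ be a smooth projective variety and let $u:F\to\Pp^1$ be a non-constant morphism. Let $E$ be the reduced divisor $u^{-1}\{0,\infty\}$. If the components of a general fiber of $u$ are not uniruled, then $K_F+E$ is pseudo-effective.
\end{lem}
\begin{proof}
Let $h$ be the fibration in the Stein factorization of $u$. Its general fiber has pseudo-effective canonical divisor by \cite{BDPP13}. So $K_h$ is pseudo-effective by Lemma \ref{lem:psef}. The form $d\log u$ annihilates $T_h$ and has simple poles along $E$. It is therefore a nonzero section of $(T_F/T_h)^\vee(E)=O_F(K_F-K_h+E)$.
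\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:tower}}

We prove a statement that does not require $-(K_X+B)$ to be nef.

\begin{thm}\label{thm:key}
Let $(X,B)$ be a projective lc pair of dimension $n$. Let $N$ be a nef $\Rr$-Cartier divisor such that $K_X+B+N$ is pseudo-effective. Let $\sum_{i=1}^la_iS_i\le B$ be a decomposition with $l\ge1$, and let $\rho$ be the rank of the span of the $S_i$. Put
\[
\gamma=n+\rho-\sum_{i=1}^la_i+\frac{\deg(K_X+B+N)}{\min_i\deg S_i}.
\]
Then the maximal rationally connected fibration $X\dto Z$ is a composition of rationally connected fibrations such that the non-split ones have relative dimensions $d_1,\dots,d_t\ge1$ with
\[
\dim Z+\sum_{i=1}^t\max\{1,d_i-1\}\le\gamma.
\]
\end{thm}

\begin{proof}
Put $\delta=\deg(K_X+B+N)$ and $w_i=\deg S_i$. Number the divisors so that
\[
w_1\ge w_2\ge\dots\ge w_l>0.
\]

\emph{Step 1. Construction of the tower.}
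Call an index $j$ \emph{dependent} if $S_j$ lies in the $\Qq$-span of $S_{j+1},\dots,S_l$ modulo algebraic equivalence, and \emph{independent} otherwise. Exactly $\rho$ indices are independent.

For each dependent $j$, choose integers $m_{ji}$, $i\ge j$, with $m_{jj}>0$ such that $\sum_{i\ge j}m_{ji}S_i$ is algebraically trivial. By Lemma \ref{lem:unit}, there is $u_j\in\Cc(X)^*$ such that
\begin{equation}\label{eq:ord}
\ord_Qu_j=\sum_{i\ge j}m_{ji}\mult_QS_i
\end{equation}
for every prime divisor $Q\subset X$ that is horizontal over $Z$.

For $0\le j\le l$, let
\[
\alpha_j:X\dto Z\times\prod_{\substack{i>j\\ i\text{ dependent}}}\Pp^1
\]
be the map given by $X\dto Z$ and the functions $u_i$. (If $X$ is rationally connected and the $S_i$ are distinct prime divisors, then $\alpha_j$ is, up to isogeny, the quasi-Albanese map of $X_{\mathrm{reg}}\setminus\bigcup_{i>j}S_i$.) Let $f_j:X\dto X_j$ be the rational quotient of $\alpha_j$. We obtain a tower of rationally connected fibrations
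\[
X\overset{f_0}{\dto}X_0\overset{g_1}{\dto}X_1\overset{g_2}{\dto}\cdots\overset{g_l}{\dto}X_l=Z.
\]
Let $s_0$ be the relative dimension of $f_0$, and let $s_j$ be that of $g_j$. If $j$ is independent, then $\alpha_{j-1}=\alpha_j$ and $s_j=0$.

Each index $1\le j\le l$ is of exactly one of the following types:
\begin{itemize}
\item[(I)] $j$ is independent;
\item[(II)] $j$ is dependent and $s_j=0$;
\item[(III)] $s_j=1$ and $g_j$ has no rational section;
\item[(IV)] $s_j=1$ and $g_j$ has a rational section, so that $g_j$ is split;
\item[(V)] $s_j\ge2$.
\end{itemize}
Put $\chi_j=0$ for types (II) and (III), and $\chi_j=1$ for the other types.

\emph{Step 2. Two bounds.}
For $0\le j\le l$, let $H_j$ be the reduced sum of the $f_j$-horizontal components of $\sum_{i>j}S_i$. Define
\[
\mu_j=\deg(K_{f_j}+H_j-K_X).
\]
The $f_j$-vertical part of $\sum_{i>j}a_iS_i$ is at most the $f_j$-vertical part of $B$. Its horizontal part is at most $H_j$, because the coefficients of $B$ are at most one. So Lemma \ref{lem:lower} gives
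\begin{equation}\label{eq:lower}
\mu_j\ge\sum_{i>j}a_iw_i-\delta.
\end{equation}
Next, take $Z$ adapted. It is not uniruled, so $K_Z$ is pseudo-effective by \cite{BDPP13}. Apply Lemma \ref{lem:compare} to $X\dto Z\to\mathrm{pt}$ with $E=0$. Since $H_l=0$, we get
\begin{equation}\label{eq:last}
\mu_l\le0.
\end{equation}

\emph{Step 3. We claim that}
\begin{equation}\label{eq:step}
\mu_{j-1}\le\mu_j+\chi_jw_j\qquad\text{for }1\le j\le l.
\end{equation}
If $j$ is of type (I), then $K_{f_{j-1}}=K_{f_j}$ and $H_{j-1}\le H_j+S_j$, so \eqref{eq:step} holds.

Assume from now on that $j$ is dependent, and put $u=u_j$. Then $u\in\Cc(X_{j-1})$. Let $Q$ be a component of $H_{j-1}$. It is horizontal for $f_{j-1}$, so $\ord_Qu=0$. It is also horizontal for $f_j$ and over $Z$. As $m_{jj}>0$, formula \eqref{eq:ord} shows that $Q$ is a component of some $S_i$ with $i>j$. Hence
\begin{equation}\label{eq:H}
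H_{j-1}\le H_j.
\end{equation}
For type (II) we have $K_{f_{j-1}}=K_{f_j}$, so \eqref{eq:H} proves \eqref{eq:step}.

Now let $s_j\ge1$. Choose an adapted model of $X_{j-1}$ on which $g_j$, $u$ and the map induced by $\alpha_{j-1}$ are morphisms, and on which $\operatorname{div}(u)$ has snc support. Let $F$ be a very general fiber of $g_j$. Since $\alpha_j$ is constant on $F$, the fibers of $u|_F$ are contracted by $\alpha_{j-1}$. By the second property of the rational quotient $f_{j-1}$, the components of a general fiber of $u|_F$ are not uniruled. In particular $u|_F$ is not constant, because $F$ is rationally connected of positive dimension.

Let $E_0$ and $E_\infty$ be the reduced $g_j$-horizontal parts of the divisors of zeros and poles of $u$ on $X_{j-1}$. Put
\[
P_0=(f_{j-1}^*E_0)_{\mathrm{red}},\qquad P_\infty=(f_{j-1}^*E_\infty)_{\mathrm{red}}.
\]
These divisors are $f_j$-horizontal. The order of $u$ is positive along $P_0$, negative along $P_\infty$ and zero along $H_{j-1}$. So no two of these three divisors have a common component. By \eqref{eq:ord}, every component of $P_0$ lies in some $S_i$ with $i\ge j$. Since $m_{jj}>0$, every component of $P_\infty$ lies in some $S_i$ with $i>j$. Together with \eqref{eq:H}, this gives
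\begin{equation}\label{eq:P}
H_{j-1}+P_\infty\le H_j,\qquad H_{j-1}+P_0+P_\infty\le H_j+S_j.
\end{equation}

Suppose that $j$ is of type (IV) or (V). By Lemma \ref{lem:pencil}, the divisor $K_F+(E_0+E_\infty)|_F$ is pseudo-effective. Lemma \ref{lem:compare} gives
\[
\deg K_{f_{j-1}}\le\deg(K_{f_j}+P_0+P_\infty).
\]
By the second inequality in \eqref{eq:P}, we get $\mu_{j-1}\le\mu_j+w_j$.

Suppose that $j$ is of type (III). Then $F\cong\Pp^1$. The divisor $E_\infty$ has positive degree on $F$, and this degree is not one, since $g_j$ has no rational section. So $K_F+E_\infty|_F$ is already pseudo-effective. Lemma \ref{lem:compare} gives
\[
\deg K_{f_{j-1}}\le\deg(K_{f_j}+P_\infty).
\]
By the first inequality in \eqref{eq:P}, we get $\mu_{j-1}\le\mu_j$. This proves \eqref{eq:step}.

\emph{Step 4. Summation by parts.}
By \eqref{eq:last} and \eqref{eq:step}, we have $\mu_j\le\sum_{i>j}\chi_iw_i$. Comparing with \eqref{eq:lower}, we find
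\[
\tau_j:=\sum_{i>j}(a_i-\chi_i)w_i\le\delta\qquad\text{for }0\le j<l.
\]
Put $\tau_l=0$. Since the numbers $1/w_i$ are nondecreasing,
\[
\sum_{i=1}^l(a_i-\chi_i)=\sum_{i=1}^l\frac{\tau_{i-1}-\tau_i}{w_i}
=\frac{\tau_0}{w_1}+\sum_{i=1}^{l-1}\tau_i\Big(\frac1{w_{i+1}}-\frac1{w_i}\Big)\le\frac{\delta}{w_l}.
\]
Let $n_3,n_4,n_5$ be the numbers of indices of types (III), (IV), (V). Then $\sum_i\chi_i=\rho+n_4+n_5$. So the last inequality reads
\[
n-n_4-n_5\le\gamma.
\]
On the other hand, $n=\dim Z+s_0+n_3+n_4+\sum_{j\text{ of type (V)}}s_j$. Hence
\[
\dim Z+s_0+n_3+\sum_{j\text{ of type (V)}}(s_j-1)\le\gamma.
\]
Omit the birational steps from the tower. Apart from possibly $f_0$, the non-split steps that remain are those of types (III) and (V). If $s_0\ge1$, then $\max\{1,s_0-1\}\le s_0$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Apply Theorem \ref{thm:key} with $N=-(K_X+B)$. Then $\gamma$ is the complexity of the decomposition. The empty decomposition has complexity $\dim X$, and for it the one-step tower $X\dto Z$ satisfies the same inequality. In particular $c\ge0$. Choose a decomposition of complexity less than $\lfloor c\rfloor+1$. The left-hand side of the inequality is an integer, so it is at most $\lfloor c\rfloor$.
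\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We climb the tower of Theorem \ref{thm:tower}, starting from $Z$. Let $Y\dto Y'$ be one of its steps. Assume that $Y'$ has a rationally connected fibration onto $Z\times\Pp^k$, over $Z$, of relative dimension $d$.

If the step is split, then $Y$ is birational to $Y'\times\Pp^1$. So $Y$ has a fibration onto $Z\times\Pp^k\times\Pp^1$ with the same general fibers, and this base is birational to $Z\times\Pp^{k+1}$. If the step is non-split of relative dimension $d_i$, then the composition $Y\dto Z\times\Pp^k$ has relative dimension $d+d_i$. It is rationally connected by \cite{GHS03}.

In the end we obtain a rationally connected fibration $X\dto Z\times\Pp^k$ of relative dimension
\[
\sum_id_i\le2\sum_i\max\{1,d_i-1\}\le2\big(\lfloor c\rfloor-\dim Z\big).\qedhere
\]
\end{proof}

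\begin{proof}[Proof of Corollary \ref{cor:irr}]
By Theorem \ref{thm:main}, it suffices to prove the following standard fact. If $W\dto Y$ is a rationally connected fibration of relative dimension $d$, then there is a dominant map $W\dto Y\times\Pp^d$ over $Y$ whose degree is bounded in terms of $d$.

We argue by induction on $d$, the case $d=0$ being trivial. We may assume that $W$ is smooth and that $W\to Y$ is a morphism. By \cite{BCHM10}, a $K_W$-MMP over $Y$ ends with a Mori fiber space $W'\to Y'$. Its general fibers are terminal Fano varieties of some dimension $1\le d'\le d$. These form a bounded family \cite{Bir21}. So a bounded multiple of the anticanonical divisor embeds the generic fiber with bounded degree. A general linear projection over $\Cc(Y')$ gives a dominant map $W'\dto Y'\times\Pp^{d'}$ of bounded degree. Now apply the induction hypothesis to $Y'\to Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
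The two preceding proofs use only the tower. So it suffices to establish the conclusion of Theorem \ref{thm:tower}.

(1) Let $(X',B')$ be a $\Qq$-factorial dlt modification of $(X,B)$. Given a decomposition of $B$, take the strict transforms of its members, and add each exceptional prime divisor with coefficient one. The rank grows by at most the number of divisors added. So $c(X',B')\le c(X,B)$.

By \cite{Gon11}, there is a birational contraction $X'\dto X''$ to an lc pair $(X'',B'')$ with $K_{X''}+B''\equiv0$, where $B''$ is the push-forward of $B'$. Let $\sum a_iS_i$ be a decomposition of $B'$, and let $I$ be the set of indices for which $S_i$ is contracted. Let $r$ be the dimension of the space of $\Qq$-divisors spanned by the $S_i$, $i\in I$. There are $r$ prime divisors whose coefficients are coordinates on this space. Each $S_i$ with $i\in I$ contains one of them, so $\sum_{i\in I}a_i\le r$. By the negativity lemma, no nonzero element of this space is numerically trivial. Hence the rank of the decomposition drops by at least $r$ under push-forward. Thus $c(X'',B'')\le c(X',B')$, and we apply Theorem \ref{thm:tower} to $(X'',B'')$.

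(2) Let $n=\dim X$ and let $A$ be the hyperplane class. Let $B=S_1+\dots+S_{n+1}$ be a sum of general hyperplane sections. Then $K_X+B$ is nef by the cone theorem, and $\deg(K_X+B)=2g-2+2d$. Theorem \ref{thm:key} with $N=0$ applies, and $\gamma=2+(2g-2)/d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:example}}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $p_1=2$ and $p_{i+1}=p_1\cdots p_i+1$ be Sylvester's sequence, and put $\ell=p_1\cdots p_e$. Then
\[
\sum_{i=1}^e\frac1{p_i}=1-\frac1\ell,\qquad \ell\ge2^{2^{e-1}},\qquad \frac{\ell}{p_i}\ge2.
\]
Put $\omega_j=2\ell+j$ for $1\le j<\ell$. Choose $3\ell\le\omega_\ell<4\ell$ such that $\ell$ divides $\omega=\sum_j\omega_j$. The $\omega_j$ are distinct, the largest is less than twice the smallest, and any $\ell-1$ of them have greatest common divisor one. Consider the graded ring
\[
R=\Cc[x_1,\dots,x_e,z_1,\dots,z_\ell]\big/\big(x_1^{p_1}+\dots+x_e^{p_e}-z_1\cdots z_\ell\big),
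\]
where $z_j$ has degree $\omega_j$ and $x_i$ has degree $\omega/p_i$. Let $Y=\operatorname{Spec}R$ and $X=\operatorname{Proj}R$, so that $n=\dim X=e+\ell-2$.

Since $\sum x_i^{p_i}$ is irreducible, each $z_j$ is prime in $R$. Inverting $z_2,\dots,z_\ell$ gives a localization of a polynomial ring. So $R$ is factorial by Nagata's criterion. The group $\Cc^*$ acts freely on $Y$ away from the locus where two of the $z_j$ vanish, which has codimension two. Hence $\operatorname{Cl}(X)=\Zz$, and the prime divisors of $X$ correspond to the homogeneous prime elements of $R$. The class $-K_X$ has degree $(1-1/\ell)\omega$.

(1) Put $B=(1-1/\ell)\sum_j(z_j=0)$. Then $K_X+B\sim_\Qq0$ and $c(X,B)\le n+1-(\ell-1)=e$.

The exponent vectors in the equation of $Y$ are linearly independent. So the pair $\big(\mathbb A^{e+\ell},\,Y+(1-1/\ell)\sum_j(z_j=0)\big)$ has a toric log resolution. The log discrepancy of a monomial valuation $v$ is
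\[
\sum_iv(x_i)+\frac1\ell\sum_jv(z_j)-\min\Big\{p_1v(x_1),\dots,p_ev(x_e),\sum_jv(z_j)\Big\}.
\]
This is nonnegative because $\sum1/p_i+1/\ell=1$. By adjunction, the cone over $(X,B)$ is lc, and hence so is $(X,B)$. Since $Y$ is smooth where $z_1\cdots z_\ell\ne0$, it follows that $X$ is a klt Fano variety.

(2) Let $\varphi_1,\dots,\varphi_q\in R$ be the homogeneous equations of the components of $\lfloor D\rfloor$. Since $(X,D)$ is lc and $-(K_X+D)$ is nef, the cone over $(X,D)$ is lc (see \cite{Kol04}). So $(Y,\sum_t(\varphi_t=0))$ is lc.

Give $x_i$ the weight $\ell/p_i$, and give the $z_j$ any nonnegative integer weights with sum $\ell$. The equation of $Y$ is homogeneous for these weights. So they define a valuation on $R$, whose log discrepancy with respect to $Y$ is
\[
\sum_i\frac{\ell}{p_i}+\ell-\ell=\ell-1.
\]
First give one $z_j$ the weight $\ell$ and the others the weight $0$. This shows that $(Y,(z_j=0))$ is not lc. So no $\varphi_t$ is a scalar multiple of a variable $z_j$.

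Next let $v$ be the valuation with $v(z_j)=1$ for all $j$. By the choice of the $\omega_j$, the only monomial of degree $\omega_j$ is $z_j$. Hence no $\varphi_t$ contains a monomial $z_j$, and so $v(\varphi_t)\ge2$ for every $t$. Log canonicity now gives $2q\le\ell-1$.

The variety $X$ is rational and $\operatorname{Cl}(X)=\Zz$. So the quasi-Albanese variety of $X\setminus\nklt(X,D)$ is a torus of dimension $\max\{q-1,0\}$, cf.\ \cite{Zhu25}. The fibers of the quasi-Albanese morphism therefore have dimension at least $n-q\ge\ell/2\ge2^{2^{e-1}-1}$.
\end{proof}

\end{document}
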